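\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
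\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Overdetermined problems with finite Morse index]{The Berestycki--Caffarelli--Nirenberg problem\\ for solutions of finite Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded positive solutions of $-\Delta u=f(u)$ in possibly unbounded domains, with $u=0$ and $|\nabla u|=c$ on the boundary. Suppose that the problem has no bounded monotone one-dimensional profile. Under a mild condition on the degenerate zeros of $f$, we prove in every dimension that a solution of finite Morse index has compact boundary. For monostable nonlinearities, and for all values of $c$ but one, the domain is then a ball or the exterior of a ball. No assumption is made on its curvature or topology. The compactness theorem also holds with Neumann conditions in smooth cones and in convex cylinders. The condition on the zeros is automatic for analytic $f$ when $N\le 10$, and the instability estimate behind our results is false without it when $N\ge 11$.
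\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\cC\subset\R^N$, $N\ge2$, be a domain, possibly the whole space. Let $\Omega\subset\cC$ be a domain, not necessarily bounded, with nonempty relative boundary $\Gamma\coloneqq\partial\Omega\cap\cC$. We allow a closed singular set $\cS\subset\partial\cC$ of locally finite $\cH^{N-2}$ measure, which contains $\overline\Gamma\cap\partial\cC$. Away from $\cS$, both $\cC$ and $\Omega$ are assumed to be smooth and to lie on one side of their boundaries. Put $\Gamma_1\coloneqq\partial\Omega\setminus(\Gamma\cup\cS)$.

Given $f\in C^1(\R)$ and $c>0$, consider the overdetermined problem
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{ll}
-\Delta u=f(u),\quad u>0&\quad\text{in }\Omega,\\[2pt]
u=0,\quad \partial_\nu u=-c&\quad\text{on }\Gamma,\\[2pt]
\partial_\nu u=0&\quad\text{on }\Gamma_1,
\end{array}
\right.
\end{equation}
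where $\nu$ is the outer unit normal. We call $(\Omega,u)$ an \emph{energy-stationary pair} if $u\in C^2(\overline\Omega\setminus\cS)$ solves \eqref{eq:pde} and, for some constants $M$ and $M_1$,
\begin{equation}\label{eq:bounds}
u\le M,\qquad |\nabla u|\le M_1 .
\end{equation}
When $\cC=\R^N$, the second bound follows from the first (Lemma \ref{lem:grad}).

The name is taken from Afonso, Iacopetti and Pacella \cite{AIP}. With $F(s)=\int_0^sf$, problem \eqref{eq:pde} describes the critical points of $\int_\Omega(\frac12|\nabla u|^2-F(u))$ when the function and the domain both vary and the volume is fixed. The corresponding second variation is
\begin{equation}\label{eq:Q}
Q(\phi)=\int_\Omega\big(|\nabla\phi|^2-f'(u)\phi^2\big)+\int_\Gamma\Big(H-\frac{f(0)}c\Big)\phi^2 ,
\end{equation}
where $H$ is the sum of the principal curvatures of $\Gamma$, positive for a ball; see \cite[Appendix A]{EK}. For an open set $B\subset\R^N$, let $\ind(B)$ be the supremum of the dimensions of the spaces of Lipschitz functions, compactly supported in $B\cap\overline\Omega\setminus\cS$, on which $Q$ is negative definite. The \emph{Morse index} of the pair is $\ind(\R^N)$. We say that the pair is \emph{strongly stable in $B$} if $\ind(B)=0$.

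Finite Morse index is weaker than the usual notions of stability under a volume constraint. A weakly stable pair in the sense of \cite{EK}, for which $Q(\phi)\ge0$ whenever $\int_\Gamma\phi=0$, has index at most one. The stable pairs of \cite{AIP} have index at most one plus the Morse index of $u$ in the fixed domain $\Omega$.

In \cite{AIP}, stability is decided for two special pairs: spherical sectors in a cone and bounded cylinders in a half-cylinder. Here we ask which pairs can be stable, or have finite index, when nothing is known about their shape.

Already in $\R^N$ this touches a central problem of the subject. If $\Omega$ is bounded, it is a ball by Serrin's theorem \cite{Serrin}. Berestycki, Caffarelli and Nirenberg \cite{BCN} conjectured that, if $\R^N\setminus\overline\Omega$ is connected, then $\Omega$ is a ball, a half-space, a round cylinder, or the complement of one of these. This is false, and there are counterexamples of several kinds \cite{Sicbaldi,dPPW,FMW,RRS}. It is natural to ask what survives for the solutions that matter variationally. The question is the analogue of do Carmo's question on stable noncompact hypersurfaces of constant mean curvature \cite{doCarmo}.

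Stability has been used for epigraphs in \cite{FV,WW}. Solutions of finite index have been studied in the plane \cite{Wang} and, for $f\equiv0$, in low dimensions \cite{FFS}. The closest result to ours is the recent theorem of Eichmair and Koerber \cite{EK}: if $f$ is a positive constant, every weakly stable solution in $\R^N$ is a ball. Their proof relies on identities special to the torsion problem. To our knowledge, no result valid in all dimensions was available for general nonlinearities.

We make two assumptions. The first is a nonresonance condition.
\begin{enumerate}[(H1)]
\item There are no $0\le s_-<s_+\le M$ such that $f(s_+)=0$, $F<F(s_+)$ in $(s_-,s_+)$, and
\[
\text{either}\quad s_-=0,\ \ 2F(s_+)=c^2,\qquad\text{or}\quad f(s_-)=0,\ \ F(s_-)=F(s_+).
\]
\end{enumerate}
The two alternatives correspond to increasing one-dimensional solutions with values in $[0,M]$: of \eqref{eq:pde} in a half-space, and of $-\Delta u=f(u)$ in $\R^N$. If $f\ge0$, the second cannot occur.

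The other assumption concerns the set
\[
\cZ\coloneqq\{s\in[0,M]\ :\ f(s)=0,\ f'(s)\le0\}.
\]
\begin{enumerate}[(H1),start=2]
\item For every $z\in\cZ$, on each side of $z$ within $[0,M]$, either $f'\le0$ near $z$, or $f'(s)/|s-z|^{p-1}$ has a finite positive limit as $s\to z$, for some $p>1$ such that
\begin{equation}\label{eq:JL}
N<2+\frac{4p}{p-1}+4\sqrt{\frac p{p-1}}.
\end{equation}
\end{enumerate}
Inequality \eqref{eq:JL} says that $p$ is below the Joseph--Lundgren exponent. Condition (H2) holds in every dimension if the zeros of $f$ are simple, and for every real analytic $f$ if $N\le10$. Both (H1) and (H2) hold if $\cZ=\emptyset$, because a point $s_+$ as in (H1) belongs to $\cZ$.

As for the container, let $\kappa\ge0$ be the negative part of the least principal curvature of $\partial\cC\setminus\cS$, so that $\kappa=0$ if $\cC$ is convex. We call a ball $B$ \emph{$\Lambda$-regular} if there is $Z\in C^1(B;\R^N)$ with
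\[
|Z|+|\diver Z|\le\Lambda\quad\text{in }B,\qquad Z\cdot\nu\ge1\quad\text{on }B\cap\partial\cC\setminus\cS .
\]
If $\cC$ is uniformly Lipschitz, a partition of unity shows that all balls are $\Lambda$-regular for one $\Lambda$. We say that $\cC$ is \emph{asymptotically convex} if all balls outside some compact set are $\Lambda$-regular for one $\Lambda$, and $\kappa(x)\to0$ as $|x|\to\infty$. This includes $\R^N$ and all the cones considered in \cite{AIP}, convex or not.

\begin{theorem}\label{thm:main}
Let $N\ge2$, let $\cC\subset\R^N$ be asymptotically convex, and assume {\rm(H1)} and {\rm(H2)}. If an energy-stationary pair $(\Omega,u)$ has finite Morse index, then $\Gamma$ is bounded. If moreover $\cZ=\emptyset$, then $\Omega$ is bounded.
\end{theorem}

In the whole space this leads to a classification.

\begin{theorem}\label{thm:space}
Let $\cC=\R^N$, $N\ge2$, and let $u\le M$ be a solution of \eqref{eq:pde} of finite Morse index.
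\begin{enumerate}[(i)]
\item If $f'>0$ at every zero of $f$ in $[0,M]$, or if $f(s)=s^p$ with $p>1$ and $(N-2)p<N+2$, then $\Omega$ is a ball.
\item Suppose that $f>0$ in $(0,M)$, that $f(0)>0$ or $f'(0)>0$, that $f(M)=0$, and that $f'\le0$ in a left neighborhood of $M$. If $c^2\ne2F(M)$, then $\Omega$ is a ball or the exterior of a ball.
\item If $f\equiv0$, then $\Omega$ is the exterior of a ball.
\end{enumerate}
\end{theorem}

Case (i) contains all positive $f$, the eigenvalue problem and the Lane--Emden problem. Case (ii) covers the $C^1$ nonlinearities of the monostable class treated in \cite{BCN}. For instance, for $f(s)=s-s^3$ and $M=1$ it applies to every $c\ne1/\sqrt2$. For general $f$, one cannot replace ``bounded'' by ``a sphere'' in Theorem \ref{thm:main}, because of the nonradial exterior domains of \cite{RRS}.

Next, let $\Sigma_D=\{tq:q\in D,\ t>0\}$ be the cone over a smooth domain $D\subseteq\mathbb S^{N-1}$, and let $\Sigma_\omega=\omega\times(0,+\infty)$ be the half-cylinder over a smooth bounded domain $\omega\subset\R^{N-1}$. The analysis in \cite{AIP,PT} is restricted to bounded $\Omega$. For the model nonlinearities this restriction is forced by stability.

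\begin{theorem}\label{thm:cone}
Let $\cC=\Sigma_D$, or let $\cC=\Sigma_\omega$ with $\omega$ convex. Let $f\equiv1$, or $f(s)=\lambda s$ with $\lambda>0$, or $f(s)=s^p$ with $p>1$ and $(N-2)p<N+2$. Then $\Omega$ is bounded for every energy-stationary pair of finite Morse index.
\end{theorem}

All three theorems come from a local estimate.

\begin{theorem}\label{thm:local}
Assume {\rm(H1)} and {\rm(H2)}. There are constants $R$ and $C$, depending only on $N,f,c,M,M_1,\Lambda$, such that the following holds for every energy-stationary pair.
\begin{enumerate}[(i)]
\item If $x\in\Gamma$, the ball $B_R(x)$ is $\Lambda$-regular, and $\kappa\le R^{-2}$ on $\Gamma_1\cap B_R(x)$, then $\ind(B_R(x))\ge1$.
\item If $\cC$ is convex and all balls are $\Lambda$-regular, then for all $y\in\R^N$ and $r>0$,
\[
\cH^{N-1}(\Gamma\cap B_r(y))\le C\ind(B_{r+R}(y)).
\]
\end{enumerate}
\end{theorem}

Neither hypothesis can be dropped. If the first alternative of (H1) occurs, the half-space is a strongly stable solution, so the value of $c$ excluded in Theorem \ref{thm:space}(ii) is a true exception. Also, for every $N$ and $p$ that violate \eqref{eq:JL} there is an explicit counterexample to Theorem \ref{thm:local}; see Section \ref{sec:space}. We do not classify the pairs of finite index in the resonant case, which is the analogue of the Bernstein problem for minimal hypersurfaces. We also do not know whether the second alternative in (H1) has to be excluded.

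Let us describe the proof. The classical test function $|\nabla u|$ of Sternberg and Zumbrun \cite{SZ} bounds the curvature of the level sets of $u$. By itself it gives rigidity only under a quadratic bound on the energy. We regard $(u,|\nabla u|)$ as a map into the phase plane of $-U''=f(U)$. Along the gradient lines of $u$, this map follows the orbits of the ordinary differential equation, up to an error bounded by that curvature. By (H1), each orbit has an end at which it either turns or leaves the range of $u$ without meeting the boundary data. A second test function detects the turning points.

Together, these facts bound the measure of the set where $(u,|\nabla u|)$ is away from $\cZ\times\{0\}$, in a ball of radius $r$, by a negative power of $r$ times the measure of a larger set of the same kind. Finitely many iterations overcome the volume growth $r^N$, whatever $N$ is. The first integral $|\nabla u|^2+2F(u)$ that we use is Modica's function \cite{Modica}. Our density estimate is in the spirit of Kamburov and Wang \cite{KW}, and near degenerate zeros we adapt the test functions of Farina \cite{Farina}. Polynomial volume growth is also exploited in \cite{EK}. For entire solutions, where there is no boundary, Liouville theorems in the absence of monotone profiles are proved for $N\le10$ in \cite{DF,LWWW}.

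Section \ref{sec:prelim} contains the estimates that do not depend on (H1) and (H2). Theorems \ref{thm:local} and \ref{thm:main} are proved in Section \ref{sec:instability}, Theorem \ref{thm:cone} in Section \ref{sec:cone}, and Theorem \ref{thm:space} in Section \ref{sec:space}.

\section{Energy-stationary pairs in unbounded sets}\label{sec:prelim}

In this section and the next, $(\Omega,u)$ is an energy-stationary pair and $B$ is a $\Lambda$-regular ball. Constants depend only on $N,f,c,M,M_1,\Lambda$ and on the parameters fixed in each statement. They never depend on the pair or on the ball. Sets such as $\{|\nabla u|>t\}$ are subsets of $\overline\Omega\setminus\cS$. Integrals over subsets of $\partial\Omega$ are taken with respect to $\cH^{N-1}$, and other integrals with respect to Lebesgue measure unless a measure is indicated. We set
\[
\mu(E)\coloneqq|E\cap\Omega|+\cH^{N-1}(E\cap\Gamma_1).
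\]

\subsection{Preliminary identities}

A \emph{cutoff} is a Lipschitz function $\eta$ with compact support in $B$. The set $\cS\cap\overline B$ has zero capacity \cite[Section 4.7]{EG}. Thus there are Lipschitz functions $0\le\chi_j\le1$ that vanish near it, converge to $1$ pointwise outside it, and satisfy $\int|\nabla\chi_j|^2\to0$. We prove our estimates for functions that vanish near $\cS$. The general case follows by multiplying by $\chi_j$ and applying Fatou's lemma.

\begin{lemma}\label{lem:trace}
Let $\psi\ge0$ be bounded, locally Lipschitz in $\overline\Omega\setminus\cS$, and zero outside a compact subset of $B$. Then
\begin{equation}\label{eq:trace}
\|\psi\|_{L^{N/(N-1)}(\Omega)}+\int_{\Gamma\cup\Gamma_1}\psi\le C\int_\Omega(\psi+|\nabla\psi|).
\end{equation}
In particular, if $r\ge1$ and $B_{2r}$ is $\Lambda$-regular, then
\begin{equation}\label{eq:growth}
\mu(B_r)+\cH^{N-1}(\Gamma\cap B_r)\le Cr^N .
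\end{equation}
\end{lemma}

\begin{proof}
The divergence theorem for $\psi\nabla u$ gives $c\int_\Gamma\psi=\int_\Omega(f(u)\psi-\nabla u\cdot\nabla\psi)$, which bounds the integral over $\Gamma$. The divergence theorem for $\psi Z$ then bounds the integral over $\Gamma_1$. The Sobolev inequality for $\psi\one_\Omega\in BV(\R^N)$ completes the proof of \eqref{eq:trace}. A standard cutoff gives \eqref{eq:growth}.
\end{proof}

Write $\cL=\Delta+f'(u)$ and $g=|\nabla u|$. Where $g>0$, put
\[
n=\nabla u/g,\qquad K=|\nabla n|^2 .
\]
Since $f\in C^1$, we have $u\in W^{3,q}_{\rm loc}(\Omega)$ for all $q<\infty$, and $\cL\nabla u=0$. Using $|D^2u|^2=|\nabla g|^2+g^2K$, we find
\begin{equation}\label{eq:bochner}
\cL\Big(\frac{g^2}2\Big)=|D^2u|^2-\frac12f'(u)g^2,\qquad \cL g=gK\quad\text{where }g>0 .
\end{equation}
The quantity $g^2K$ is the sum of the squares of the rows of $D^2u$ orthogonal to $n$. The remaining row is determined by symmetry and by $\Delta u=-f(u)$. Therefore
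\begin{equation}\label{eq:hess}
|D^2u|^2\le 2Ng^2K+2f(u)^2\le C(1+K)\qquad\text{where }g>0 .
\end{equation}
On $\Gamma$ we have $n=-\nu$ and $u_{\nu\nu}=cH-f(0)$. On $\Gamma_1$ we differentiate the Neumann condition along the tangent vector $\nabla u$. This gives
\begin{equation}\label{eq:bc}
\partial_\nu g+\Big(H-\frac{f(0)}c\Big)g=0\quad\text{on }\Gamma,\qquad
\partial_\nu\Big(\frac{g^2}2\Big)\le\kappa g^2\quad\text{on }\Gamma_1 .
\end{equation}

\subsection{Truncated test functions}

\begin{lemma}\label{lem:test}
Let the pair be strongly stable in $B$. Let $\Psi(s,t)\ge0$ be such that $(s,\xi)\mapsto\Psi(s,|\xi|)$ is smooth, $\Psi_t\ge0$, and $\Psi(s,t)=t$ for $t\ge c/2$. Then $\varphi=\Psi(u,g)$ satisfies
\begin{equation}\label{eq:test}
\int_\Omega\eta^2\varphi\,\cL\varphi\le\int_\Omega\varphi^2|\nabla\eta|^2+\int_{\Gamma_1}\kappa\,\eta^2\varphi\,\Psi_t(u,g)\,g
\end{equation}
for every cutoff $\eta$ that vanishes near $\cS$.
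\end{lemma}

\begin{proof}
We have $\varphi\in C^1(\overline\Omega\setminus\cS)$. Third derivatives of $u$ enter $\Delta\varphi$ only through $\nabla\Delta u$, so $\Delta\varphi$ is continuous in $\overline\Omega\setminus\cS$. Green's formula gives
\[
Q(\eta\varphi)=\int_\Omega\big(\varphi^2|\nabla\eta|^2-\eta^2\varphi\cL\varphi\big)+\int_{\Gamma_1}\eta^2\varphi\,\partial_\nu\varphi+\int_\Gamma\eta^2\varphi\Big(\partial_\nu\varphi+\Big(H-\frac{f(0)}c\Big)\varphi\Big).
\]
Since $\varphi=g$ near $\Gamma$, the claim follows from \eqref{eq:bc} and $Q(\eta\varphi)\ge0$.
\end{proof}

We shall discard the region where the gradient is small. The resulting error involves the bounded function
\[
W\coloneqq f'(u)_+\,g+\one_{\{g\ge c/4\}} .
\]

\begin{lemma}\label{lem:trunc}
There are $b_0\in(0,c/4]$ and $C$ with the following property. For all $0<a<b\le b_0$ there is a smooth function $\Phi$ on $[0,\infty)$ such that
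\[
\Phi=0\ \text{ on }[0,a],\qquad \Phi(t)=t\ \text{ for }t\ge c/2,\qquad t-b\le\Phi(t)\le t,\qquad 0\le\Phi'\le C,
\]
and
\begin{equation}\label{eq:PhiLPhi}
\Phi(g)\,\cL(\Phi(g))\ge\frac12\Big(g-\frac{a+b}2\Big)gK\,\one_{\{g>b\}}-Cb\,W\one_{\{g>a\}} .
\end{equation}
If the pair is strongly stable in $B$, then for every cutoff $\eta$
\begin{equation}\label{eq:SZ}
\int_{\{g>b\}}\Big(g-\frac{a+b}2\Big)gK\eta^2\le C\int_{\{g>a\}}\big(|\nabla\eta|^2+bW\eta^2\big)+C\int_{\Gamma_1\cap\{g>a\}}\kappa\eta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi_0$ be smooth and convex, with $\Phi_0=0$ on $[0,a]$ and $\Phi_0(t)=t-\frac{a+b}2$ for $t\ge b$. Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $[0,c/4]$ and $\theta=1$ on $[c/2,\infty)$. Set $\Phi=\Phi_0+\frac{a+b}2\theta$. By \eqref{eq:bochner}, where $g>0$,
\[
\cL(\Phi(g))=\Phi'gK+\Phi''|\nabla g|^2-f'(u)(g\Phi'-\Phi).
\]
Where $g<c/4$ we have $\Phi''\ge0$ and $0\le g\Phi'-\Phi\le b$, and \eqref{eq:PhiLPhi} follows. Where $g\ge c/4$ we have $\Phi'\ge1$ and $|\Phi''|+|g\Phi'-\Phi|\le Cb$. There, by \eqref{eq:hess},
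\[
\cL(\Phi(g))\ge gK-Cb(1+K)\ge\tfrac12gK-Cb
\]
if $b_0$ is small. This proves \eqref{eq:PhiLPhi}. Lemma \ref{lem:test} then gives \eqref{eq:SZ}.
\end{proof}

\subsection{A density estimate}

The next result takes the place of a curvature bound for $\Gamma$.

\begin{prop}\label{prop:density}
There is $m_*>0$ such that the following holds. If $x\in\Gamma$, the pair is strongly stable in $B=B_1(x)$, and $\kappa\le1$ on $\Gamma_1\cap B$, then
\[
\mu\big(\{g>b_0/2\}\cap B\big)\ge m_* .
\]
\end{prop}

\begin{proof}
For $j\ge0$ put
\[
t_j=b_0(1-2^{-j-1}),\qquad r_j=\tfrac12(1+2^{-j}),\qquad G_j=\{g>t_j\}\cap B_{r_j}(x),\qquad m_j=\mu(G_j).
\]
Apply \eqref{eq:SZ} with $a=t_j$, $b=t_{j+1}$ and a cutoff between $B_{r_{j+1}}(x)$ and $B_{r_j}(x)$. With \eqref{eq:hess}, this gives
\[
\int_{G_{j+1}}(1+|D^2u|^2)\le C^{j+1}m_j .
\]
Multiplying a function of $g$ by a function of position, we obtain $0\le\psi\le1$ with $\psi=1$ on $G_{j+2}$, $\psi=0$ outside $G_{j+1}$, and $|\nabla\psi|\le C2^j(1+|D^2u|)$. By the Cauchy--Schwarz inequality,
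\[
\int_\Omega(\psi+|\nabla\psi|)\le C^{j+1}|G_{j+1}|^{1/2}m_j^{1/2}.
\]
Lemma \ref{lem:trace} therefore gives
\[
m_{j+2}\le C^{j+1}|G_{j+1}|^{1/2}m_j^{1/2},\qquad |G_{j+2}|\le C^{j+1}m_j^{N/(N-1)} .
\]
Use the first inequality with $j+1$ in place of $j$, and then the second. Since $m_{j+1}\le m_j$, we get
\[
m_{j+3}\le C^{j+1}m_j^{1+\frac1{2(N-1)}} .
\]
If $m_0$ is smaller than a suitable constant $m_*$, this recursion forces $m_j\to0$. Then $g\le b_0<c$ in $\Omega\cap B_{1/2}(x)$. This is impossible, because $g$ is continuous and $g(x)=c$.
\end{proof}

\section{Instability of nonresonant pairs}\label{sec:instability}

From now on we assume (H1) and (H2). With the convention $\dist(s,\emptyset)=+\infty$, define
\[
d\coloneqq\max\{g,\dist(u,\cZ)\},\qquad E_\delta\coloneqq\{d>\delta\}.
\]
Our aim is to show that $E_\delta$ has small measure near the center of a large ball in which the pair is strongly stable. For $\eps>0$ and a cutoff $\eta$, set
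\begin{equation}\label{eq:E}
\cE_\eps(\eta)\coloneqq\int_{E_\eps}|\nabla\eta|^2+\int_{\Gamma_1\cap E_\eps}\kappa\eta^2+\eps\int_{\{g>\eps\}}W\eta^2 .
\end{equation}

\begin{definition}
A nonnegative expression $w$ in $u$, $\nabla u$ and $D^2u$ is \emph{controlled} if there are $C$ and $\eps_0>0$ such that
\[
\int_\Omega w\,\eta^2\le C\,\cE_\eps(\eta)
\]
whenever the pair is strongly stable in $B$, $\eta$ is a cutoff, and $0<\eps\le\eps_0$.
\end{definition}

It is essential that $C$ does not depend on $\eps$. Taking $a=\eps$ and $b=2\eps$ in \eqref{eq:SZ}, with $\eps\le\min\{\delta/4,b_0/2\}$, we see that
\begin{equation}\label{eq:Kcontrolled}
K\one_{\{g>\delta\}}\ \text{ is controlled for every }\delta>0 .
\end{equation}

\subsection{Turning points}

For $\delta,\sigma>0$ let
\[
U_{\delta,\sigma}\coloneqq\{\dist(u,\cZ)\ge\delta,\ g\le\sigma/4\}.
\]

\begin{lemma}\label{lem:turn}
For every $\delta>0$ and all sufficiently small $\sigma>0$, the expression $(1+|D^2u|^2)\one_{U_{\delta,\sigma}}$ is controlled.
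\end{lemma}

\begin{proof}
The function $f$ has finitely many zeros in $[0,M]\setminus\cZ$. Indeed, an accumulation point of such zeros would lie in $\cZ$, and this contradicts (H2). Choose a smooth $\alpha:\R\to[-1,\frac14]$ that equals $-1$ near $\cZ$, and equals $\frac14$ near those zeros and near $\{s\in[0,M]:\dist(s,\cZ)\ge\delta\}$. For $0<\sigma\le c$ put
\[
\zeta=\frac{g^2}{2\sigma}+\sigma\alpha(u).
\]
By \eqref{eq:bochner},
\[
\cL\zeta=\frac{|D^2u|^2}\sigma+f'(u)\Big(\sigma\alpha(u)-\frac{g^2}{2\sigma}\Big)+\sigma\big(\alpha''(u)g^2-\alpha'(u)f(u)\big).
\]

Consider a point where $g\le\sigma/2$ and $\zeta\ge0$. There $\alpha(u)\ge-\frac18$. By compactness there is $c_1>0$, independent of $\sigma$, such that one of two cases occurs. In the first, $\alpha\equiv\frac14$ near the value of $u$ and $f'(u)\ge c_1$. Then
\[
\cL\zeta\ge\frac{|D^2u|^2}{\sigma}+\frac{c_1\sigma}8 .
\]
In the second, $|f(u)|\ge c_1$. Then $|D^2u|^2\ge c_1^2/N$, and
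\[
\cL\zeta\ge\frac{|D^2u|^2}{2\sigma}+\frac{c_1^2}{2N\sigma}-C\sigma .
\]
Hence for each small $\sigma$ there is $c_\sigma>0$ such that
\begin{equation}\label{eq:Lzeta}
\cL\zeta\ge c_\sigma(1+|D^2u|^2)\qquad\text{in }\{g\le\sigma/2,\ \zeta\ge0\}.
\end{equation}

Fix such a $\sigma$. Let $\eps<\min\{\sigma/16,b_0/2\}$ be so small that $\alpha=-1$ within distance $\eps$ of $\cZ$. Let $\Phi$ be given by Lemma \ref{lem:trunc} with $a=\eps$ and $b=2\eps$. Define
\[
V=\{g<\sigma/2,\ \zeta>\Phi(g)\},\qquad \varphi=\zeta\ \text{ in }V,\qquad\varphi=\Phi(g)\ \text{ outside }V .
\]
In $U_{\delta,\sigma}$ we have $\zeta=\sigma/4+g^2/(2\sigma)>g\ge\Phi(g)$, so $U_{\delta,\sigma}\subset V$. Outside $E_\eps$ we have $\Phi(g)=0$ and $\zeta<0$, so $\varphi=0$. Where $g=\sigma/2$ we have
\begin{equation}\label{eq:glue}
\zeta\le3\sigma/8<\sigma/2-2\eps\le\Phi(g).
\end{equation}

To apply Lemma \ref{lem:test} we smooth $\varphi$. Let $\pi_\tau$ be smooth and convex, with $\pi_\tau=0$ on $(-\infty,0]$ and $\pi_\tau'=1$ on $[\tau,\infty)$. Put $\varphi_\tau=\Phi(g)+\pi_\tau(\zeta-\Phi(g))$ where $g<\sigma/2$, and $\varphi_\tau=\Phi(g)$ elsewhere. By \eqref{eq:glue}, $\varphi_\tau$ has the form required in Lemma \ref{lem:test}, with $0\le\Psi_t\le C$. It equals $\Phi(g)$ outside $V$, and where $g<\sigma/2$ convexity gives
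\[
\cL\varphi_\tau\ge(1-\pi_\tau')\,\cL(\Phi(g))+\pi_\tau'\,\cL\zeta-C\tau .
\]
Letting $\tau\to0$ in \eqref{eq:test}, we obtain
\[
\int_V\eta^2\zeta\cL\zeta+\int_{\Omega\setminus V}\eta^2\Phi(g)\cL(\Phi(g))\le C\int_{E_\eps}|\nabla\eta|^2+C\int_{\Gamma_1\cap E_\eps}\kappa\eta^2 .
\]
By \eqref{eq:PhiLPhi}, the second integral is at least $-C\cE_\eps(\eta)$. By \eqref{eq:Lzeta}, we have $\zeta\cL\zeta\ge0$ in $V$ and $\zeta\cL\zeta\ge\frac\sigma4c_\sigma(1+|D^2u|^2)$ in $U_{\delta,\sigma}$. No constant depends on $\eps$, so the lemma follows.
\end{proof}

\subsection{Transport in the phase plane}

The next lemma is the only place where (H1) is used.

\begin{lemma}\label{lem:transport}
For every $\delta>0$, the expression $\one_{\{g>\delta\}}$ is controlled.
\end{lemma}

\begin{proof}
Let $h(s,t)$ be of class $C^1$ on $[0,M]\times[0,\infty)$ and vanish for small $t$. Since $n\cdot\nabla g=-f(u)-g\diver n$, we have
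\[
\diver\big(h(u,g)\,n\big)=Xh+(h-th_t)\diver n,\qquad X\coloneqq t\,\partial_s-f(s)\,\partial_t ,
\]
where functions of $(s,t)$ are evaluated at $(u,g)$. Recall that $n\cdot\nu=-1$ on $\Gamma$ and $n\cdot\nu=0$ on $\Gamma_1$. So if $h(0,c)\ge0$, the divergence theorem gives
\begin{equation}\label{eq:transport}
\int_\Omega\eta^2Xh\le\int_{\{g>0\}}\eta^2|h-th_t|\sqrt{NK}+2\int_\Omega|h|\,|\eta|\,|\nabla\eta| .
\end{equation}
The function $P(s,t)=t^2+2F(s)$ satisfies $XP=0$.

Fix $(s_0,t_0)\in[0,M]\times[\delta,M_1]$. By compactness, it suffices to control the indicator of the set where $(u,g)$ lies in some neighborhood of this point. Let $e=P(s_0,t_0)$. Let $I$ be the component of $\{s\in[0,M]:2F(s)<e\}$ that contains $s_0$, and write $\overline I=[s_-,s_+]$.

Call $s_+$ \emph{blocked} if $2F(s_+)=e$ and $f(s_+)=0$. Call $s_-$ \emph{blocked} if $2F(s_-)=e$ and $f(s_-)=0$, or if $s_-=0$ and $e=c^2$. By (H1), the two ends are not both blocked. We now choose a function $\psi$, a compact interval $I'\subset[0,M]$, and a compact set $J$ on which $f\neq0$.

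\smallskip
\emph{Case 1: $s_+$ is not blocked.} Take $s_1<s_0$ with $[s_1,s_0]\cap[0,M]\subset I$, and put $\psi(s)=(s-s_1)_+^2$.

If $2F(s_+)<e$, then $s_+=M$, and we take $I'=[0,M]$ and $J=\emptyset$. Otherwise $f(s_+)>0$. In that case let $J$ be a compact interval, which is a neighborhood of $s_+$ in $[0,M]$ and on which $f>0$, and take $I'=[0,\max J]$.

\smallskip
\emph{Case 2: $s_+$ is blocked and $s_-$ is not.} Take $s_1\in(s_0,s_+)$, and put $\psi(s)=-(s_1-s)_+^2$.

If $2F(s_-)<e$, then $s_-=0$, and we take $I'=[0,M]$ and $J=\emptyset$. Otherwise $f(s_-)<0$. In that case let $J$ be a compact interval, which is a neighborhood of $s_-$ in $[0,M]$ and on which $f<0$, with $0\notin J$ if $s_->0$. Take $I'=[\min J,M]$. Note that in Case 2, if $0\in I'$, then $s_-=0$ and hence $e\ne c^2$.

\smallskip
In both cases $\psi\in C^1$, $\psi^2\le C\psi'$ on $[0,M]$, and $\psi'(s_0)>0$. Moreover, for some $\tau>0$:
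\begin{itemize}
\item $2F\ge e+2\tau$ at any endpoint of $I'$ that lies in $(0,M)$;
\item $2F\le e-2\tau$ at all points of $I'\setminus J$ where $\psi\ne0$;
\item in Case 2, if $0\in I'$, then $|e-c^2|\ge2\tau$.
\end{itemize}
Choose $\delta_1>0$ with $\dist(J,\cZ)\ge\delta_1$. Then choose $\sigma<\min\{t_0,\sqrt\tau\}$ so small that Lemma \ref{lem:turn} applies to $U=U_{\delta_1,\sigma}$. Let $\chi$ and $\vartheta$ be smooth functions with values in $[0,1]$ such that $\chi(e)=1$, $\chi=0$ outside $(e-\tau,e+\tau)$, $\vartheta=0$ on $[0,\sigma/8]$, and $\vartheta=1$ on $[\sigma/4,\infty)$. Define
\[
h=\chi(P)^2\psi(s)\vartheta(t)\one_{I'}(s),\qquad w=\chi(P)^2\psi'(s)\vartheta(t)\one_{I'}(s).
\]

By the first property above, $h$ is of class $C^1$ and $w$ is continuous. We have $h(0,c)\ge0$: in Case 1 because $h\ge0$, and in Case 2 by the third property. By the second property, if $\chi(P)\psi(s)\vartheta'(t)\one_{I'}(s)\ne0$, then $s\in J$. So the terms containing $\vartheta'$, evaluated at $(u,g)$, vanish outside $U$. Using $XP=0$, we obtain
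\[
Xh\ge\frac\sigma8w-C\one_U,\qquad |h-th_t|\le C\sqrt w+C\one_U,\qquad|h|\le C\sqrt w .
\]
Also, $h$ and its derivatives vanish where $g\le\sigma/8$. Inserting these bounds in \eqref{eq:transport} and using Young's inequality, we find
\[
\int_\Omega w\,\eta^2\le C\int_{\{g>\sigma/8\}}\big(K\eta^2+|\nabla\eta|^2\big)+C\int_U\eta^2 .
\]
By \eqref{eq:Kcontrolled} and Lemma \ref{lem:turn}, $w(u,g)$ is controlled. Since $w(s_0,t_0)>0$, this proves the lemma.
\end{proof}

\begin{prop}\label{prop:key}
For every $\delta>0$ there are $C_\delta$ and $\eps_\delta>0$ such that, if the pair is strongly stable in $B$, then
\begin{equation}\label{eq:key}
\int_{E_\delta}\eta^2\,d\mu\le C_\delta\,\cE_\eps(\eta)
\end{equation}
for every cutoff $\eta$ and every $0<\eps\le\eps_\delta$.
\end{prop}

\begin{proof}
We have $E_\delta\subset U_{\delta,\sigma}\cup\{g>\min\{\delta,\sigma/4\}\}$. So Lemmas \ref{lem:turn} and \ref{lem:transport}, together with \eqref{eq:hess} and \eqref{eq:Kcontrolled}, show that $(1+|D^2u|^2)\one_{E_\delta}$ is controlled for every $\delta>0$.

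Now let $\psi=\eta^2\min\{1,(2d/\delta-1)_+\}$. Then $\psi=\eta^2$ on $E_\delta$, and almost everywhere
\[
\psi+|\nabla\psi|\le C\big((1+|D^2u|)\eta^2+|\nabla\eta|^2\big)\one_{E_{\delta/2}} .
\]
The claim follows from Lemma \ref{lem:trace}.
\end{proof}

\subsection{Degenerate zeros}

It remains to absorb the last term of \eqref{eq:E}. This is immediate if $f'\le0$ near $\cZ$, since then $W$ vanishes outside some $E_\delta$. For the second alternative of (H2) we need one more estimate. On a ball $B=B_{2r}$ we use the cutoff
\begin{equation}\label{eq:cutoff}
\eta=\eta_0^{\,j},\qquad \eta_0\in C^\infty_c(B_{2r}),\quad 0\le\eta_0\le1,\quad\eta_0=1\text{ on }B_r,\quad|\nabla\eta_0|\le2/r ,
\end{equation}
where $j$ is a large integer, fixed in terms of $f$, $M$ and $N$.

\begin{lemma}\label{lem:farina}
Suppose that the second alternative of {\rm(H2)} holds on one side of $z\in\cZ$. Put $v=u-z$ if it is the right side, and $v=z-u$ if it is the left side. There are $t_0,\delta_0,\beta_0>0$ such that, if $r\ge1$, the pair is strongly stable in $B_{2r}$, and $\eta$ is as in \eqref{eq:cutoff} with $j$ large, then
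\[
\int_{\{t_0r^{-\beta_0}<v<t_0\}}g^2\eta^2\le C\int_{E_{\delta_0}}\eta^2+Cr^{-\beta_0} .
\]
\end{lemma}

\begin{proof}
Write $-\Delta v=\tilde f(v)$, so that $\tilde f'(v)=f'(u)$. As $t\to0^+$, the quotient $\tilde f'(t)/t^{p-1}$ has a positive limit, and $t\tilde f'(t)/\tilde f(t)\to p$. By \eqref{eq:JL}, a number $\gamma>1$ slightly smaller than $p+\sqrt{p(p-1)}$ satisfies
\[
k\coloneqq\frac{\gamma^2}{2\gamma-1}<p,\qquad q\coloneqq2+\frac{4\gamma}{p-1}>N .
\]
Fix $\theta\in(k/p,1)$. Choose $t_0$ so small that on $(0,2t_0]$ the function $\tilde f'(t)$ is comparable to $t^{p-1}$ and $0<k\tilde f(t)\le\theta t\tilde f'(t)$. We also require that the constant value of $v$ on $\Gamma$ does not lie in $(0,2t_0]$. Then $\{t_0\le v\le2t_0\}\subset E_{\delta_0}$ for some $\delta_0>0$.

For $0<\lambda\le t_0$ define
\[
A(t)=\min\{t_+,\lambda^{1-\gamma}t_+^\gamma\},\qquad G(t)=\int_0^t(A')^2 .
\]
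For almost every $t>0$ we have $tA'/A\in\{1,\gamma\}$. Hence $(A')^2\le k\,(A^2/t)'$, and so
\begin{equation}\label{eq:AG}
G\le kA^2/t\le kAA' .
\end{equation}
Let $0\le\xi\le1$ be smooth, with $\xi=1$ on $(-\infty,t_0]$ and $\xi=0$ on $[2t_0,\infty)$. Put $\tilde\eta=\eta\,\xi(v)$ and
\[
I_1=\int_\Omega A'(v)^2g^2\tilde\eta^2,\qquad I_2=\int_\Omega\tilde f'(v)A(v)^2\tilde\eta^2,\qquad I_3=\int_\Omega A(v)^2|\nabla\tilde\eta|^2 .
\]
The functions $\tilde\eta A(v)$ and $\tilde\eta^2G(v)$ vanish on $\Gamma$. Stability applied to the first gives $I_2\le(\sqrt{I_1}+\sqrt{I_3})^2$. Testing the equation with the second and using \eqref{eq:AG} gives $I_1\le\theta I_2+2k\sqrt{I_1I_3}$. Since $\theta<1$, it follows that $I_1+I_2\le CI_3$. Thus, with constants independent of $\lambda$,
\[
\int_\Omega\big(A'(v)^2g^2+v_+^{p-1}A(v)^2\big)\xi(v)^2\eta^2\le C_1\int_\Omega A(v)^2\xi(v)^2|\nabla\eta|^2+C\int_{E_{\delta_0}}\eta^2 .
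\]

Where $C_1|\nabla\eta|^2\le v_+^{p-1}\eta^2$, the first term on the right is absorbed by the left side. At the remaining points $v_+^{p-1}\le C(r\eta_0)^{-2}$, and so, if $2j\ge q$,
\[
A(v)^2|\nabla\eta|^2\le C\lambda^{2-2\gamma}(r\eta_0)^{-q}\eta_0^{2j}\le C\lambda^{2-2\gamma}r^{-q}.
\]
Therefore
\[
\int_{\{\lambda<v<t_0\}}g^2\eta^2\le C\int_{E_{\delta_0}}\eta^2+C\lambda^{2-2\gamma}r^{N-q}.
\]
Take $\beta_0=(q-N)/(2\gamma-1)$ and $\lambda=t_0r^{-\beta_0}$.
\end{proof}

\subsection{The iteration}

\begin{prop}\label{prop:decay}
There is $\beta>0$ with the following property. For every $\delta>0$ there are $\eps>0$ and $C$ such that, if $r\ge1$, the pair is strongly stable in $B=B_{2r}$, and $\kappa\le r^{-2}$ on $\Gamma_1\cap B$, then
\begin{equation}\label{eq:decay}
\mu(E_\delta\cap B_r)\le Cr^{-\beta}\big(1+\mu(E_\eps\cap B_{2r})\big).
\end{equation}
\end{prop}

\begin{proof}
Cover the compact set $\cZ$ by finitely many of the neighborhoods provided by (H2). This produces finitely many functions $v_i=\pm(u-z_i)$ as in Lemma \ref{lem:farina}, possibly none, with exponents $p_i$ and the following property. For each $\rho>0$ there is $\delta(\rho)\in(0,c/4)$ such that
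\[
\{f'(u)>0\}\subset E_{\delta(\rho)}\cup\bigcup_i\{0<v_i<\rho\}.
\]
Let $\eta$ be as in \eqref{eq:cutoff}. Since $\eps g\le g^2$ where $g>\eps$,
\begin{equation}\label{eq:loss}
\eps\int_{\{g>\eps\}}W\eta^2\le C\eps\int_{E_{\delta(\rho)}}\eta^2+\sum_i\int_{\{g>\eps,\ 0<v_i<\rho\}}f'(u)_+\,g^2\eta^2 .
\end{equation}
Let $t_i,\delta_i,\beta_i$ be the constants of Lemma \ref{lem:farina} for $v_i$, and let $\rho\le\min_it_i$. Split the $i$-th integral at $v_i=t_ir^{-\beta_i}$. By that lemma, it is at most
\[
C\rho^{p_i-1}\Big(\int_{E_{\delta_i}}\eta^2+r^{-\beta_i}\Big)+Cr^{-\beta_i(p_i-1)}\mu(E_\eps\cap B_{2r}),
\]
with $C$ independent of $\rho$ and $\eps$. The first two terms of \eqref{eq:E} are at most $Cr^{-2}\mu(E_\eps\cap B_{2r})$.

Let $\beta$ be the least of the numbers $2$, $\beta_i$ and $\beta_i(p_i-1)$. Apply \eqref{eq:key} to the integrals over $E_{\delta(\rho)}$ and $E_{\delta_i}$. For $\eps$ small in terms of $\rho$, we get
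\[
\cE_\eps(\eta)\le C\Big(\eps\,C_{\delta(\rho)}+\sum_i\rho^{p_i-1}C_{\delta_i}\Big)\cE_\eps(\eta)+Cr^{-\beta}\big(1+\mu(E_\eps\cap B_{2r})\big).
\]
Choose first $\rho$, and then $\eps\le\eps_\delta$, so that the coefficient of $\cE_\eps(\eta)$ on the right is at most $\frac12$. The quantity $\cE_\eps(\eta)$ is finite by Lemma \ref{lem:trace}, so it can be absorbed. Now \eqref{eq:decay} follows from \eqref{eq:key}.
\end{proof}

\begin{cor}\label{cor:small}
For all $\delta,m>0$ there is $R\ge1$ with the following property. If $x\in\R^N$, the ball $B_R(x)$ is $\Lambda$-regular, the pair is strongly stable in it, and $\kappa\le R^{-2}$ on $\Gamma_1\cap B_R(x)$, then $\mu(E_\delta\cap B_1(x))<m$.
\end{cor}

\begin{proof}
The exponent $\beta$ does not depend on $\delta$. Fix an integer $k>N/\beta$ and write $R=2^{k+1}r$ with $r\ge1$. Apply \eqref{eq:decay} at the radii $r,2r,\dots,2^{k-1}r$, taking as $\delta$ at each step the $\eps$ of the previous one. Bound the last measure by \eqref{eq:growth}. This gives
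\[
\mu(E_\delta\cap B_r(x))\le C\big(r^{-\beta}+r^{N-k\beta}\big),
\]
with $C$ independent of $r$. The right side is less than $m$ for large $r$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:local}}
Let $R$ be given by Corollary \ref{cor:small} for $\delta=b_0/2$ and $m=m_*$. If the pair were strongly stable in $B_R(x)$ with $x\in\Gamma$, that corollary would contradict Proposition \ref{prop:density}. This proves (i).

For (ii), take a maximal set of points $x_1,\dots,x_\ell\in\Gamma\cap B_r(y)$ at mutual distances at least $2R$. The balls $B_R(x_i)$ are disjoint and lie in $B_{r+R}(y)$. By (i), each supports a function on which $Q$ is negative. Hence $\ell\le\ind(B_{r+R}(y))$. The balls $B_{2R}(x_i)$ cover $\Gamma\cap B_r(y)$, so \eqref{eq:growth} gives $\cH^{N-1}(\Gamma\cap B_r(y))\le C\ell$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}
A pair of finite index is strongly stable outside a compact set. Otherwise there would be infinitely many functions with disjoint supports on which $Q$ is negative. So, for any fixed $R$, the hypotheses of Corollary \ref{cor:small} hold in $B_R(x)$ when $|x|$ is large. By Theorem \ref{thm:local}(i), $\Gamma$ is bounded. By Corollary \ref{cor:small},
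\begin{equation}\label{eq:infinity}
\lim_{|x|\to\infty}|E_\delta\cap B_1(x)|=0\qquad\text{for every }\delta>0 .
\end{equation}

Suppose now that $\cZ=\emptyset$, so that $\Omega\subset E_\delta$. Let $x\in\Omega$ with $|x|$ large, and put $V(r)=|\Omega\cap B_r(x)|>0$. Lemma \ref{lem:trace} gives $V^{1-1/N}\le C(V+V')$ for almost every $r\in(0,1)$. By \eqref{eq:infinity}, $V(1)$ is small, so $V^{1-1/N}\le2CV'$. Integrating, $V(1)\ge(2CN)^{-N}$. For large $|x|$ this contradicts \eqref{eq:infinity}. Hence $\Omega$ is bounded. \qed

\section{The case of the cone and of the cylinder}\label{sec:cone}

Every cone $\Sigma_D$ is asymptotically convex. Indeed $\kappa(x)\le C/|x|$, and as $Z$ we can take a smooth extension of $\nu$ that is homogeneous of degree zero. If $\omega$ is convex, then $\Sigma_\omega$ is asymptotically convex too. In this case $\kappa=0$, and away from the base we can take $Z$ independent of $x_N$.

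\subsection*{Proof of Theorem \ref{thm:cone}}
For $f\equiv1$ and $f(s)=\lambda s$ we have $\cZ=\emptyset$, and Theorem \ref{thm:main} applies directly.

Let $f(s)=s^p$ and $j=\frac{p+1}{p-1}$. The assumption on $p$ means that $N<2j$, which implies \eqref{eq:JL}. Condition (H1) holds because $f$ has no positive zero. By Theorem \ref{thm:main}, $\Gamma$ is bounded. Suppose that $\Omega$ is not. Then $\Omega\supset\cC\setminus B_\rho$ for some $\rho$, and we may assume that the pair is strongly stable outside $\overline B_\rho$.

If $\cC=\Sigma_\omega$, let $\bar u(x_N)$ be the mean of $u$ over $\omega\times\{x_N\}$. For large $x_N$ it is positive and satisfies $-\bar u''\ge\bar u^p$, by Jensen's inequality. A positive concave function on a half-line is nondecreasing. So $\bar u''$ is bounded above by a negative constant, which contradicts $\bar u>0$.

Let $\cC=\Sigma_D$. If $\eta$ has compact support outside $\overline B_\rho$, the equation gives
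\[
0\le Q(u\eta)=\int_\Omega u^2|\nabla\eta|^2-(p-1)\int_\Omega u^{p+1}\eta^2 .
\]
With $\eta=\eta_0^{\,j}$, Young's inequality yields $\int_\Omega u^{p+1}\eta_0^{2j}\le C\int|\nabla\eta_0|^{2j}$. Since $2j>N$, cutoffs $\eta_0$ adapted to large annuli show that $u\in L^{p+1}(\Omega)$.

Let $\xi_r$ be a radial cutoff between $B_r$ and $B_{2r}$, with $|\nabla\xi_r|\le2/r$. By H\"older's inequality, $\int_\Omega u^2|\nabla\xi_r|^2\le Cr^{N/j-2}\to0$. Testing the equation with $u\xi_r^2$ therefore gives $\int_\Omega g^2=\int_\Omega u^{p+1}<\infty$.

Consider the Pohozaev field
\[
Y=(x\cdot\nabla u)\nabla u-\Big(\frac{g^2}2-F(u)\Big)x,\qquad \diver Y=NF(u)-\frac{N-2}2g^2 .
\]
By \eqref{eq:pde}, the locally bounded field $Y-\frac{c^2}2x$ is tangent to $\Gamma\cup\Gamma_1$. Also $\int_{\Sigma_D}\diver(\xi_rx)=0$. Hence, for large $r$,
\[
\int_\Omega\diver(\xi_rY)=\frac{c^2}2\int_\Omega\diver(\xi_rx)=-\frac{Nc^2}2|\Sigma_D\setminus\Omega|\le0 .
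\]
As $r\to\infty$, the left side tends to $\big(\frac N{p+1}-\frac{N-2}2\big)\int_\Omega u^{p+1}$, which is positive. This contradiction shows that $\Omega$ is bounded. \qed

\section{The case of the whole space}\label{sec:space}

In this section $\cC=\R^N$, so $\cS=\Gamma_1=\emptyset$.

\subsection{Classification}

We include the standard proof of the gradient bound.

\begin{lemma}\label{lem:grad}
If $u\le M$ solves \eqref{eq:pde}, then $|\nabla u|\le M_1$, where $M_1$ depends only on $N,f,c,M$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and $r=\dist(x,\Gamma)$. If $r\ge1$, the claim follows from the interior gradient estimate.

If $r<1$, write $u(x+ry)/r=h(y)+w(y)$ in $B_1$, where $h$ is harmonic and $w=0$ on $\partial B_1$. Then $h\ge0$ and $\|w\|_{C^1(\overline B_1)}\le C$. At some $y_0\in\partial B_1$ we have $x+ry_0\in\Gamma$, so $h(y_0)=0$ and $|\nabla h(y_0)|\le c+C$. Harnack's inequality gives $h(ty_0)\ge2^{1-N}(1-t)h(0)$ for $0<t<1$. Thus $h(0)\le C$, and $|\nabla u(x)|\le Nh(0)+|\nabla w(0)|\le C$.
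\end{proof}

We use two symmetry theorems. The first is Serrin's \cite{Serrin}: if $\Omega$ is bounded and \eqref{eq:pde} has a solution, then $\Omega$ is a ball. The second is due to Reichel \cite{Reichel} for connected $G$, and to Sirakov \cite{Sirakov} in general.

\begin{theorem}[\cite{Reichel,Sirakov}]\label{thm:sirakov}
Let $G$ be a finite union of smooth bounded domains with disjoint closures, such that $\R^N\setminus\overline G$ is connected. Let $\tilde f$ be locally Lipschitz and nonincreasing in a right neighborhood of $0$. Suppose that $v\in C^2(\R^N\setminus G)$ is a nonnegative solution of $-\Delta v=\tilde f(v)$, and that $v$ and $\nabla v$ tend to $0$ at infinity. If on $\partial G$ the function $v$ is a positive constant and its derivative along the outer normal of $G$ is a negative constant, then $G$ is a ball.
\end{theorem}

\subsection*{Proof of Theorem \ref{thm:space}}
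By Lemma \ref{lem:grad}, $(\Omega,u)$ is an energy-stationary pair.

(i) The domain $\Omega$ is bounded, by Theorem \ref{thm:main} in the first case and by Theorem \ref{thm:cone} with $D=\mathbb S^{N-1}$ in the second. So it is a ball by Serrin's theorem.

(ii) Here $\cZ=\{M\}$ and (H2) holds. Condition (H1) holds because $F$ is strictly increasing on $[0,M]$ and $c^2\ne2F(M)$. By Theorem \ref{thm:main}, $\Gamma$ is compact. If $\Omega$ is bounded, it is a ball.

Otherwise $G=\R^N\setminus\overline\Omega$ is bounded. Since $u$ is Lipschitz, \eqref{eq:infinity} shows that $u\to M$ at infinity. Then $\nabla u\to0$ by interior estimates. Theorem \ref{thm:sirakov} applies to $v=M-u$ and $\tilde f(t)=-f(M-t)$, so $G$ is a ball.

(iii) Conditions (H1) and (H2) hold trivially, so $\Gamma$ is compact. By the maximum principle $\Omega$ is unbounded. The bounded harmonic function $u$ has a limit $M'$ at infinity, with $\nabla u\to0$ and $0<u\le M'$. Theorem \ref{thm:sirakov} applies to $v=M'-u$. \qed

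\subsection{Optimality of the assumptions}

\begin{example}
Suppose that the first alternative in (H1) occurs. The solution of $-U''=f(U)$, $U(0)=0$, $U'(0)=c$ has $U'>0$ on $[0,\infty)$ and tends to $s_+$. So $u=U(x_N)$ solves \eqref{eq:pde} in $\{x_N>0\}$. By \eqref{eq:bochner} and \eqref{eq:bc},
\[
Q(\phi)=\int_\Omega(U')^2\,|\nabla(\phi/U')|^2\ge0 .
\]
This pair has index zero and unbounded boundary.
\end{example}

\begin{example}
Suppose that $p>1$ violates \eqref{eq:JL}. Such $p$ exist, and can be taken to be integers, exactly when $N\ge11$. Put $a=2/(p-1)$ and
\[
\Omega=\{|x|>1\},\qquad u=1-|x|^{-a},\qquad f(s)=-a(N-2-a)(1-s)^p\quad\text{on }[0,1].
\]
Then \eqref{eq:pde} holds with $c=a$ and $M=1$. Condition (H1) holds because $F$ is decreasing, and (H2) fails only through \eqref{eq:JL}. The second variation is
\[
Q(\phi)=\int_\Omega\Big(|\nabla\phi|^2-\frac{(a+2)(N-2-a)}{|x|^2}\phi^2\Big)-(a+1)\int_\Gamma\phi^2 .
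\]
With $y=p/(p-1)=(a+2)/2$, our assumption reads $N-2\ge4y+4\sqrt y$. It implies
\[
(a+2)(N-2-a)\le\frac{(N-2)^2}4,\qquad a+1\le\frac{N-2}2 .
\]
Expanding $\int_\Omega|\nabla\phi+\frac{N-2}2\phi\,x/|x|^2|^2\ge0$ gives the Hardy inequality
\[
\int_\Omega|\nabla\phi|^2\ge\frac{(N-2)^2}4\int_\Omega\frac{\phi^2}{|x|^2}+\frac{N-2}2\int_\Gamma\phi^2 .
\]
Hence $Q\ge0$, and the conclusions of Theorem \ref{thm:local} fail. So the range \eqref{eq:JL} in that theorem is optimal. Moreover, $\Omega\times\R\subset\R^{N+1}$ carries a solution of index zero with unbounded boundary, so (H2) cannot be omitted from Theorem \ref{thm:main} either.
\end{example}

\begin{thebibliography}{99}

\bibitem{AIP} D.~G. Afonso, A. Iacopetti and F. Pacella, \emph{Energy stability for a class of semilinear elliptic problems}, arXiv:2307.07345.

\bibitem{BCN} H. Berestycki, L.~A. Caffarelli and L. Nirenberg, \emph{Monotonicity for elliptic equations in unbounded Lipschitz domains}, Comm. Pure Appl. Math. 50 (1997), 1089--1111.

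\bibitem{dPPW} M. del Pino, F. Pacard and J. Wei, \emph{Serrin's overdetermined problem and constant mean curvature surfaces}, Duke Math. J. 164 (2015), 2643--2722.

\bibitem{doCarmo} M.~P. do Carmo, \emph{Hypersurfaces of constant mean curvature}, Lecture Notes in Math. 1410, Springer, 1989, 128--144.

\bibitem{DF} L. Dupaigne and A. Farina, \emph{Classification and Liouville-type theorems for semilinear elliptic equations in unbounded domains}, Anal. PDE 15 (2022), 551--566.

\bibitem{EK} M. Eichmair and T. Koerber, \emph{Weakly stable solutions of Serrin's problem}, arXiv:2608.19986.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{FMW} M.~M. Fall, I.~A. Minlend and T. Weth, \emph{Unbounded periodic solutions to Serrin's overdetermined boundary value problem}, Arch. Ration. Mech. Anal. 223 (2017), 737--759.

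\bibitem{Farina} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007), 537--561.

\bibitem{FV} A. Farina and E. Valdinoci, \emph{Flattening results for elliptic PDEs in unbounded domains with applications to overdetermined problems}, Arch. Ration. Mech. Anal. 195 (2010), 1025--1058.

\bibitem{FFS} X. Fern\'andez-Real, E. Florit-Simon and J. Serra, \emph{Finite index solutions to the Bernoulli problem in three dimensions are axially symmetric}, arXiv:2605.07913.

\bibitem{KW} N. Kamburov and K. Wang, \emph{Nondegeneracy for stable solutions to the one-phase free boundary problem}, Math. Ann. 388 (2024).

\bibitem{LWWW} Y. Liu, K. Wang, J. Wei and K. Wu, \emph{On Dancer's conjecture for stable solutions with sign-changing nonlinearity}, Proc. Amer. Math. Soc. 152 (2024).

\bibitem{Modica} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. 38 (1985), 679--684.

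\bibitem{PT} F. Pacella and G. Tralli, \emph{Overdetermined problems and constant mean curvature surfaces in cones}, Rev. Mat. Iberoam. 36 (2020), 841--867.

\bibitem{Reichel} W. Reichel, \emph{Radial symmetry for elliptic boundary-value problems on exterior domains}, Arch. Rational Mech. Anal. 137 (1997), 381--394.

\bibitem{RRS} A. Ros, D. Ruiz and P. Sicbaldi, \emph{Solutions to overdetermined elliptic problems in nontrivial exterior domains}, J. Eur. Math. Soc. 22 (2020), 253--281.

\bibitem{Serrin} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Sicbaldi} P. Sicbaldi, \emph{New extremal domains for the first eigenvalue of the Laplacian in flat tori}, Calc. Var. Partial Differential Equations 37 (2010), 329--344.

\bibitem{Sirakov} B. Sirakov, \emph{Symmetry for exterior elliptic problems and two conjectures in potential theory}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 135--156.

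\bibitem{SZ} P. Sternberg and K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem{Wang} K. Wang, \emph{The structure of finite Morse index solutions to two free boundary problems in $\R^2$}, arXiv:1506.00491.

\bibitem{WW} K. Wang and J. Wei, \emph{On Serrin's overdetermined problem and a conjecture of Berestycki, Caffarelli and Nirenberg}, Comm. Partial Differential Equations 44 (2019), 837--858.

\end{thebibliography}

\end{document}
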